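\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Restriction bounds for arbitrary eigenfunctions]
{Restriction bounds for arbitrary eigenfunctions on quantum completely
integrable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a real-analytic, quantum completely integrable surface whose singular
orbits are non-degenerate and include a hyperbolic one. We prove that its Laplace
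eigenspaces have dimension $O(\lambda^{\eps})$ and that, away from the
separatrices, an eigenspace has only boundedly many joint eigenvalues in any
window of length $\lambda^{-\eps}$. We deduce that $L^2$-restriction bounds pass
without loss from joint eigenfunctions to all eigenfunctions, for curves
transversal to the separatrices. In particular every normalized eigenfunction
satisfies $\int_\gamma|\phi|^2ds=O(\log\lambda)$ on generic curves, and
$\int_\gamma|\phi|^2ds=O(1)$ on regular geodesic segments which avoid their
caustics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected Riemannian surface, and for $\lambda\ge1$ let
$V_\lambda$ be the space of solutions of $-\Delta\phi=\lambda^2\phi$. Burq,
G\'erard and Tzvetkov \cite{BGT} proved that an $L^2$-normalized
$\phi\in V_\lambda$ satisfies
\begin{itemize}
\item[(i)] $\int_\gamma|\phi|^2ds=O(\lambda^{1/2})$ on any smooth curve $\gamma$;
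\item[(ii)] $\int_\gamma|\phi|^2ds=O(\lambda^{1/3})$ if the geodesic curvature of
$\gamma$ does not vanish.
\end{itemize}
Much better bounds are known when $\Delta$ is \emph{quantum completely
integrable} (QCI), that is, when it commutes with a second, independent
pseudodifferential operator. Toth \cite{T} showed that the \emph{joint}
eigenfunctions of the two operators satisfy
$\int_\gamma|\phi|^2ds=O(\log\lambda)$ under a Morse condition on $\gamma$. For
sup norms of joint eigenfunctions see Toth and Zelditch \cite{TZ}, Galkowski and
Toth \cite{GT}, and Wu and Xiao \cite{WX1}. Lower bounds on curves are studied in
\cite{WX2}.

As is pointed out in \cite{GT}, estimates of this kind need not apply to all
Laplace eigenfunctions, since an eigenspace may contain joint eigenfunctions
attached to many different invariant tori. On the round sphere, which is QCI,
the bound (ii) is attained on every curved arc. On the square torus the question
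is arithmetic. There Bourgain and Rudnick \cite{BR} proved uniform bounds on
curved arcs, while the geodesic case is governed by the number of lattice points
on short arcs of circles \cite{HZ}. Cilleruelo and Granville \cite{CG}
conjectured that this number is bounded for arcs of length $\lambda^{1-\eps}$;
see \cite[Corollary 1.2]{L} for recent work on this conjecture. For non-flat
integrable metrics, remainder estimates in Weyl's law \cite{C,BKS} bound
$\dim V_\lambda$ only by a fixed power of $\lambda$, which destroys a logarithmic
estimate.

We show that a single hyperbolic closed geodesic removes this obstruction. The
results differ from \cite{T} in three ways.

1) They hold for every eigenfunction, and so for every choice of eigenbasis.

2) They involve no twist condition and no exceptional set of metrics or
eigenvalues.

3) The conditions on $\gamma$ concern only its tangent directions.

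We now state the hypotheses. Let $Q$ be a self-adjoint classical
pseudodifferential operator of order zero which commutes with $\Delta$, and let
$q$ be its principal symbol, regarded as a function on $S^*M$. (A commuting
operator $P_2$ of order $m$ gives $Q=P_2(-\Delta)^{-m/2}$.) We assume:
\begin{itemize}
\item[(H1)] $g$ and $q$ are real-analytic.
\item[(H2)] The critical set of $q$ is a finite union of circles, along which the
transversal Hessian of $q$ is non-degenerate.
\item[(H3)] At least one of these circles is a saddle, and each saddle circle is
a hyperbolic closed geodesic.
\end{itemize}
Condition (H2) is the usual Eliasson non-degeneracy. Let $\cS$ be the finite set
of values of $q$ on the saddle circles. Let $\Sigma_\lambda$ be the spectrum of
$Q|_{V_\lambda}$, and let $N_\lambda(J)$ be the number of its points in $J$,
counted with multiplicity.

\begin{theorem}\label{thm:sparse}
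Assume {\rm(H1)--(H3)} and let $0<\eps<1$. There is a constant $C_\eps$ such
that, for all $\lambda\ge1$ and all intervals $J\subset[-\|Q\|,\|Q\|]$,
\begin{equation}\label{cluster}
N_\lambda(J)\le C_\eps\qquad\text{whenever}\qquad
\lambda|J|\le\bigl(1+\lambda\dist(J,\cS)\bigr)^{1-\eps}.
\end{equation}
Moreover, for all such intervals, without any condition on the length,
\begin{equation}\label{count}
N_\lambda(J)\le C_\eps(1+\lambda|J|)^{\eps}.
\end{equation}
In particular $\dim V_\lambda=O(\lambda^\eps)$.
\end{theorem}

Away from $\cS$, (\ref{cluster}) is the analogue of the Cilleruelo--Granville
conjecture. Write $\phi=\sum_{E\in\Sigma_\lambda}\phi_E$ for the decomposition of
$\phi\in V_\lambda$ into joint eigenfunctions. By Cauchy--Schwarz, any seminorm
bound for joint eigenfunctions now holds for all eigenfunctions up to a factor
$\lambda^\eps$. This includes all $L^p$ bounds on $M$ and on curves. For
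$L^2$-restriction the loss can be removed.

Let $\gamma$ be a smooth unit-speed curve. Its two \emph{lifts} are the curves
$s\mapsto(\gamma(s),\pm\dot\gamma(s))$ in $S^*M$, and $\psi_\pm(s)$ denotes the
value of $q$ on them. Let $\omega$ be the angle variable on the fibres of $S^*M$.
The set $\{\partial_\omega q=0\}$ projects to the caustics of the invariant tori.

\begin{definition}
The curve $\gamma$ is \emph{transversal} if $\psi_\pm$ have no critical value in
$\cS$. It is \emph{generic} if, in addition, along both lifts $dq\ne0$ and
$\partial_\omega q$ has only simple zeros.
\end{definition}

The additional requirement is Toth's Morse condition, imposed only on the lifts;
see (\ref{hessian}). By Thom's transversality theorem, generic curves are open
and dense among compact smooth arcs. A geodesic segment is generic whenever the
constants $\psi_\pm$ are regular values of $q$.

Fix a real $\chi\in C_c^\infty$ on the parameter interval of $\gamma$, and put
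$\|u\|_\gamma^2=\int\chi(s)^2|u(\gamma(s))|^2ds$. Norms without a subscript are
taken in $L^2(M)$.

\begin{theorem}\label{thm:transfer}
Assume {\rm(H1)--(H3)} and let $\gamma$ be transversal. There is a constant $C$
such that, for all $\lambda\ge 1$ and $\phi\in V_\lambda$,
\[
\|\phi\|_\gamma^2\le C\sum_{E\in\Sigma_\lambda}\|\phi_E\|_\gamma^2+C\|\phi\|^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:generic}
Assume {\rm(H1)--(H3)} and let $\gamma$ be a generic compact arc. Then every
normalized $\phi\in V_\lambda$, $\lambda\geq2$, satisfies
\[
\int_\gamma|\phi|^2ds=O(\log\lambda).
\]
If $\partial_\omega q$ does not vanish on the lifts of $\gamma$, the bound is
$O(1)$.
\end{theorem}

The proof of Theorem \ref{thm:sparse} places the joint eigenvalues in an
eigenspace within $O(\lambda^{-\infty})$ of lattice points on a dilate of the
curve of actions. A hyperbolic geodesic creates a logarithmic singularity in this
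curve, and analyticity then makes the whole curve transcendental. We count the
lattice points by the determinant method of Bombieri and Pila \cite{BP}, in a
form which tolerates the quantum corrections. Near the separatrices we use the
normal forms of Colin de Verdi\`ere and V\~u Ng\d oc \cite{CV}, and rescale to
the curve $t\log t$.

\begin{remark}
The hypotheses hold for ellipsoids with three distinct axes (see \cite{CV}), for
analytic surfaces of revolution whose profile is a Morse function with a waist,
and for the Liouville tori of section \ref{sec:example}. The round sphere
satisfies (H1) and (H2), so (H3) cannot simply be dropped. The logarithm in
Theorem \ref{thm:generic} is attained by zonal eigenfunctions on a meridian
through a pole, by the computation in \cite[\S4.1]{T}.
\end{remark}

\begin{remark}
For curves which are not transversal, such as geodesics in a separatrix, we
obtain the transfer only with the loss $\lambda^\eps$. We do not know whether
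$\dim V_\lambda$ is bounded, and we do not treat higher dimensions. Analyticity
is used only in Lemma \ref{lem:transc}(b), so Theorems \ref{thm:sparse},
\ref{thm:transfer} and \ref{thm:generic} hold for smooth systems which satisfy
(H2), (H3) and the conclusion of that lemma.
\end{remark}

\section{The joint spectrum inside an eigenspace}

Put $h=\lambda^{-1}$, $P=-h^2\Delta$ and $p=|\xi|_g^2$. Eigenfunctions are
microlocalized on $S^*M$, near which $Q$ is a semiclassical pseudodifferential
operator. For the semiclassical calculus we refer to \cite{Z}.

\subsection{A determinant lemma}
Call a smooth function $F$ \emph{transcendental at $t_0$} if $R(t,F(t))$ vanishes
at most to finite order at $t_0$, for every non-zero polynomial $R$.

\begin{lemma}\label{lem:det}
Let $F$ be transcendental at $t_0$, let $f_n\to F$ in $C^\infty$ near $t_0$, let
$L_n\to\infty$, and let $a_n,b_n,c_n\in\R$. Suppose that the sets
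$X_n\subset\R$ converge to $t_0$, have diameter $O(L_n^{-\eps})$ for some
$\eps>0$, and that uniformly for $t\in X_n$,
\[
L_nt+a_n\in\Z,\qquad L_nf_n(t)+b_nt+c_n\in\Z+O(L_n^{-\infty}).
\]
Then $\#X_n$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $\#X_n\to\infty$ along a subsequence, and write $L=L_n$. For
$t\in X_n$ choose $y_t=f_n(t)+O(L^{-\infty})$ such that
\[
(u_t,v_t)=(Lt+a_n,\ Ly_t+b_nt+c_n)\in\Z^2 .
\]
Fix $d$ with $\eps(d+3)>4$ and put $D=(d+1)(d+2)/2$. For $D$ points of $X_n$,
form the determinant of the $D$ monomials $t^iy_t^j$ with $i+j\le d$. The
monomials $u_t^iv_t^j$ are obtained from these by a triangular substitution with
diagonal entries $L^{i+j}$. The determinant is therefore either zero or at least
$L^{-dD}$ in absolute value.

On the other hand, replacing $y_t$ by $f_n(t)$ changes it by $O(L^{-\infty})$.
Taking divided differences of the functions $t^if_n(t)^j$ then bounds it by
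$O(L^{-\eps D(D-1)/2})$. Since $\eps(D-1)/2>d$, all these determinants vanish for
large $n$. Hence there is a polynomial $R_n$ of degree at most $d$, whose largest
coefficient has modulus one, which vanishes at every $(t,y_t)$.

Passing to a subsequence, $R_n\to R\ne0$. Thus $g_n(t)=R_n(t,f_n(t))$ converges
in $C^\infty$ to a function $g$ with $g^{(k)}(t_0)\ne0$ for some $k$. The points
of $X_n$ are $L^{-1}$-separated and $g_n=O(L^{-\infty})$ on $X_n$. So the divided
difference of $g_n$ at $k+1$ of these points tends to zero. It also tends to
$g^{(k)}(t_0)/k!$, a contradiction.
\end{proof}

\subsection{Bohr--Sommerfeld conditions}
A \emph{leaf} is a connected component of a level set of $q$. It is a regular
torus, an extremal circle, or a saddle leaf. The \emph{action} of a loop is
$\frac1{2\pi}\oint\xi\,dx$, and \emph{basic actions} are the actions of a homology
basis of a torus.

Fix $E_0\in\R$. A \emph{symbol} is a function $\beta(E;h)$, defined for $E$ near
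$E_0$, which has an expansion $\sum_k h^k\beta_k(E)$ in $C^\infty$. We call
$\beta_0$ its principal part. For each leaf $\Lambda$ in $\{q=E_0\}$ let
$B_\Lambda$ be a microlocal cutoff to a small neighbourhood of $\Lambda$. A
normalized joint eigenfunction $\phi$ with $E$ close to $E_0$ satisfies
$\phi=\sum_\Lambda B_\Lambda\phi+O(h^\infty)$. We use the following known facts
about such $\phi$, all of which are uniform in $E$.

\smallskip
(F1) \emph{Regular points} \cite{V1}. Microlocally near a point where $dq\ne0$,
one has $\phi=c\,v(E;h)+O(h^\infty)$ with $|c|\le C$. Here $v$ is a Lagrangian
distribution associated with $\{p=1,\,q=E\}$, with elliptic classical amplitude,
and its phase and amplitude are smooth in $E$. If $\partial_\omega q\ne0$ at the
point, then $v=a(x,E;h)e^{iS(x,E)/h}$. On a connected overlap, two such families
differ by a factor $e^{i\beta/h}$, where $\beta$ is a symbol with real principal
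part. Around a loop, these principal parts add up to $\oint\xi\,dx$.

\smallskip
(F2) \emph{Regular tori and extremal circles} \cite{C}, \cite{V1},
\cite[Theorem 5.2.4]{V2}, \cite[\S7]{LV}. For such a leaf $\Lambda$ there is an
$\R^2$-valued symbol $I(E;h)$ whose principal part is an immersion and gives
basic actions of the nearby tori. If $\|B_\Lambda\phi\|\ge h$, then
$I(E;h)=hm+O(h^\infty)$ for some $m\in\Z^2$. In that case $B_\Lambda\phi$ is, up
to $O(h^\infty)$, a multiple of a function which depends only on $m$ and $h$.

\smallskip
(F3) \emph{Saddle leaves} \cite[\S\S1--2]{CV}. Such a leaf consists of saddle
circles and finitely many cylinders joining them. Near each circle, possibly on a
double cover, there are canonical coordinates $(\theta,\vartheta;y,\eta)$, with
$\theta$ an angle, in which $(p,q)$ is a local diffeomorphism of
$(\vartheta,y\eta)$. Near each point of the circle, an elliptic Fourier integral
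operator depending smoothly on $E$ identifies $\phi$, up to $O(h^\infty)$, with
\[
e^{i\kappa\theta/h}\bigl(c_+y_+^{-1/2+ix}+c_-y_-^{-1/2+ix}\bigr),\qquad x=e/h .
\]
Here $\kappa$ and $e$ are real symbols, and $e_0(E)$ is the value of $y\eta$ on
$\{p=1,\,q=E\}$.

\smallskip
In (F3) the flow along the circle is non-stationary, so
$\partial p/\partial\vartheta\ne0$. The circle is hyperbolic, so
$\partial p/\partial(y\eta)\neq0$. On $\{p=1\}$ it follows that
\begin{equation}\label{nonzero}
e_0'(E_0)\ne0,\qquad \frac{d\vartheta}{dE}(E_0)\ne0 .
\end{equation}
Let $G(x)$ be the continuous odd determination of $\arg\Gamma(\frac12+ix)$. By
Stirling's formula,
\begin{equation}\label{stirling}
G(x)=x\log|x|-x+r(x),\qquad r^{(k)}(x)=O(|x|^{-1-k})\quad(|x|\ge1).
\end{equation}

\begin{proposition}\label{prop:BS}
There are a neighbourhood of $E_0$, constants $D,N_0$, and finitely many pairs of
functions $(\Theta_1,\Theta_2)$, for which the following hold in that
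neighbourhood when $h$ is small.

{\rm(a)} $N_\lambda(J)\le D$ whenever $|J|\le h^{N_0}$.

{\rm(b)} For each $E\in\Sigma_\lambda$, one of the pairs satisfies
$\Theta_1(E)\in\Z+O(h^\infty)$ and the corresponding condition below. Here
$\Theta_1=A/h$, where $A$ is a real symbol with $A_0'(E_0)\ne0$, and $B$ is a
real symbol.
\begin{itemize}
\item[(R)] $\Theta_2=B/h\in\Z+O(h^\infty)$, and $(A_0,B_0)$ are basic actions of
the tori near a regular torus or an extremal circle.
\item[(S)] $E_0\in\cS$, the pair belongs to a family of tori approaching a saddle
leaf from one side, $E$ lies on that side or equals $E_0$, and
\begin{equation}\label{theta2}
\Theta_2=\frac Bh+\frac1{2\pi}\sum_j\nu_j\bigl(G(x_j)+x_j\log h\bigr)
\in\Z+O\bigl(h^\infty+e^{-c|E-E_0|/h}\bigr).
\end{equation}
The sum is finite, $\nu_j=\pm1$, and $x_j=e_j/h$ with $e_j$ as in {\rm(F3)}.
\end{itemize}
\end{proposition}

\begin{proof}
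Cover each saddle leaf by finitely many charts of types (F1) and (F3). The
coefficients $c_\pm$ in (F3) are coefficients in the sense of (F1) on the
branches $\pm y>0$, so they are bounded. Hence
\begin{equation}\label{finite}
B_\Lambda\phi=\sum_kc_kw_k(E;h)+O(h^\infty),
\end{equation}
where the sum is finite, $|c_k|\le C$, and the norms of $w_k$ and
$\partial_Ew_k$ are bounded by a power of $h^{-1}$.

By (\ref{finite}) and (F2), if $N_0$ is large then all normalized joint
eigenfunctions with $E\in J$ lie within $O(h)$ of a single space of bounded
dimension $D$. No $D+1$ of them can be orthonormal, which proves (a).

For (b), choose a leaf with $\|B_\Lambda\phi\|\ge c>0$. If it is not a saddle
leaf, (F2) gives (R), after interchanging the two actions if necessary. Suppose
that it is a saddle leaf, and put $\mu=\max|c_k|$. By (\ref{finite}), $\mu$ is
bounded below by a power of $h$. By (F1), all coefficients on a given cylinder
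are comparable up to $O(h^\infty)$. Choose a cylinder on which they are
comparable to $\mu$. Following them around its core loop $a$ gives the condition
on $\Theta_1$, where $A_0=I_a$ is the action of $a$. Since $I_a$ equals
$\pm\vartheta$ up to a constant, (\ref{nonzero}) gives $A_0'(E_0)\ne0$.

The condition (\ref{theta2}) is vacuous when $|E-E_0|=O(h)$, so we may assume
that $|E-E_0|/h$ is large. Then $|x_j|\asymp|E-E_0|/h$ by (\ref{nonzero}). The
torus $\{q=E\}$ next to the chosen cylinder is a cyclic union of annuli, which
alternately run along a cylinder and pass a saddle circle. Let $b$ be a loop
going once around this cycle. Then $a,b$ is a homology basis.

To follow the coefficients past a saddle, we use that the semiclassical Fourier
transform of $c_+y_+^{-1/2+ix}+c_-y_-^{-1/2+ix}$ is
$d_+\eta_+^{-1/2-ix}+d_-\eta_-^{-1/2-ix}$, where
\[
d_\beta=\sum_{\alpha=\pm}t_{\alpha\beta}c_\alpha,\qquad
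t_{\alpha\beta}=\frac{\Gamma(\frac12+ix)}{\sqrt{2\pi}}\,h^{ix}\,
e^{\alpha\beta(\pi x/2-i\pi/4)} .
\]
The $d_\beta$ are the coefficients on the branches $\beta\eta>0$. The matrix
$(t_{\alpha\beta})$ is unitary, and
$|t_{\alpha\beta}|^2=(1+e^{-2\pi\alpha\beta x})^{-1}$. The torus passes between
branches with $\alpha\beta x>0$. At each passage the coefficient is therefore
multiplied by $e^{\pm i(G(x)+x\log h)}$ and by a unimodular constant, with an
error $O(\mu e^{-\pi|x|}+h^\infty)$. All other transitions along $b$ are as in
(F1). We return to the original coefficient, which is comparable to $\mu$.
Comparing arguments gives (\ref{theta2}). There are only finitely many choices of
a cylinder and a side.
\end{proof}

\subsection{Transcendence of the actions}

\begin{lemma}\label{lem:transc}
{\rm(a)} In case {\rm(S)}, $\sum_j\nu_je_{j,0}'(E_0)\ne0$.

{\rm(b)} In case {\rm(R)}, the function $B_0\circ A_0^{-1}$ is transcendental at
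$A_0(E_0)$.
\end{lemma}

\begin{proof}
(a) For fixed $E\ne E_0$, the product of transition factors along $b$ is the
ordinary Bohr--Sommerfeld holonomy. Letting $h\to0$ in (\ref{theta2}) and using
(\ref{stirling}), we find that the action of $b$ is
\begin{equation}\label{action}
I_b=B_0+\frac1{2\pi}\sum_j\nu_j\bigl(e_{j,0}\log|e_{j,0}|-e_{j,0}\bigr).
\end{equation}
Thus $I_b$ is bounded, and
$2\pi I_b'=\bigl(\sum_j\nu_je'_{j,0}(E_0)\bigr)\log|E-E_0|+O(1)$. It suffices to
show that $I_b'$ is unbounded.

Let $(\varpi_a,\varpi_b)$ be the frequencies of the unit-speed geodesic flow on
the torus, that is, the gradient of $|\xi|_g$ in the action variables. Since
$|\xi|_g$ is homogeneous of degree one and equals one on $S^*M$,
\[
\varpi_aI_a+\varpi_bI_b=1,\qquad \varpi_aI_a'+\varpi_bI_b'=0 .
\]
By hyperbolicity, every geodesic on a cylinder of the saddle leaf is asymptotic
to saddle circles. So every invariant measure on the leaf is carried by these
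circles. As $E\to E_0$, the proportion of time spent near the loop $a$ therefore
tends to zero. Now $\varpi_b$ is the time average of a bounded closed one-form on
the torus supported near $a$. Hence $\varpi_b\to0$. The first identity shows that
$\varpi_a$ stays away from zero. Since $I_a'(E_0)\ne0$, the second gives
$|I_b'|\to\infty$.

(b) Call a maximal one-parameter family of regular tori a \emph{chamber}. The
chambers are the edges of a finite connected graph whose vertices are the
singular leaves, and extremal circles are vertices of degree one. A chamber with
two extremal ends would be the whole graph, contrary to (H3). Thus every chamber
has an end at a saddle leaf.

At that end put $u=I_a-I_a(E_0)$, where $E_0$ temporarily denotes the saddle
value. By (a) and (\ref{action}), $I_b-I_b(E_0)\sim c\,u\log|u|$ with $c\ne0$. By
Puiseux's theorem, no algebraic function behaves in this way. So the action curve
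of the chamber is not contained in an algebraic curve. A change of homology basis
is linear and does not affect this conclusion. The action curve is connected and
analytic by (H1). A non-zero polynomial in the actions therefore has only zeros
of finite order in the interior of the chamber.

It remains to check that the actions extend analytically to an extremal end. By
the analytic Morse lemma with parameters, there are analytic coordinates
$(\theta,w)\in S^1\times\R^2$ near the circle in which $q=E_0\pm|w|^2$. The form
$\xi\,dx$ is closed on each torus $\{|w|=\rho\}$. Each basic action is thus
obtained by averaging an analytic function over $\theta$ and over rotations of
$w$. Such an average is analytic in $\rho^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}
Suppose that (\ref{cluster}) fails. Then there are $\lambda_n\to\infty$ and
intervals $J_n$ which satisfy its hypothesis, with
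$N_{\lambda_n}(J_n)\to\infty$. We have $|J_n|=O(h^\eps)$. After passing to a
subsequence, $J_n$ converges to a point $E_0$, and a single pair of Proposition
\ref{prop:BS} accounts for unboundedly many of the eigenvalues.

Each integer value of $\Theta_1$ determines $E$ up to $O(h^\infty)$. By part (a)
of the proposition, unboundedly many distinct integers occur. For each of them,
replace $E$ by the nearby point at which $\Theta_1$ is exactly that integer. This
changes $\Theta_2$ by $O(h^\infty)$. Since $\Theta_1'=O(h^{-1})$, we must have
$|J_n|/h\to\infty$, and therefore $\dist(J_n,\cS)/h\to\infty$.

\smallskip
\noindent\textbf{Case (R).} Take $t=A(E;h)$, $L=h^{-1}$ and
$f_n=B(\cdot\,;h)\circ A(\cdot\,;h)^{-1}$. Then $f_n\to B_0\circ A_0^{-1}$ in
$C^\infty$. Lemmas \ref{lem:transc}(b) and \ref{lem:det} give a contradiction.

\smallskip
\noindent\textbf{Case (S).} Choose $E_n\in J_n$, and put
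\[
\sigma=A(E_n;h)-A(E_0;h),\qquad t=\frac{A(E;h)-A(E_0;h)}{\sigma},\qquad
L=\frac{|\sigma|}h .
\]
Then $|\sigma|\asymp\dist(J_n,E_0)\to0$ and $L\to\infty$. The interval $J_n$
becomes an interval of length $O(L^{-\eps})$ containing $t=1$. We have
$\pm\Theta_1=Lt+a_n$, and the error in (\ref{theta2}) is $O(L^{-\infty})$.

We may assume that the sign of $\sigma$ is fixed. Put
$\tilde e_j=e_j/|\sigma|$, regarded as a function of $t$. In $C^\infty$ near
$t=1$ we have $\tilde e_j\to k_jt$ and $\tilde e_j''=O(\sigma)$, where $k_j$ is a
fixed non-zero multiple of $e'_{j,0}(E_0)$, the multiple being independent of
$j$. By (\ref{stirling}),
\[
\frac{\Theta_2}L=\frac B{|\sigma|}+\frac1{2\pi}\sum_j\nu_j
\Bigl(\tilde e_j\log|\tilde e_j|+(\log|\sigma|-1)\,\tilde e_j
+L^{-1}r(L\tilde e_j)\Bigr).
\]
Differentiate twice in $t$. The first term contributes $O(\sigma)$, the terms
containing $\log|\sigma|-1$ contribute $O(\sigma\log|\sigma|)$, and the terms
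containing $r$ contribute $O(L^{-2})$. The same bounds hold for all higher
derivatives. Let $f_n$ be $\Theta_2/L$ minus its first-order Taylor polynomial at
$t=1$. Then
\[
f_n\longrightarrow k\,(t\log t-t+1)\quad\text{in }C^\infty,\qquad
k=\frac1{2\pi}\sum_j\nu_jk_j .
\]
By Lemma \ref{lem:transc}(a), $k\ne0$, so the limit is transcendental at $t=1$.
Lemma \ref{lem:det} again gives a contradiction. This proves (\ref{cluster}).

\smallskip
For (\ref{count}), put $\ell=1+\lambda|J|$ and
$\delta(E)=1+\lambda\dist(E,\cS)$. The part of $J$ on which
$\delta\ge\ell^{1/(1-\eps)}$ consists of boundedly many intervals to which
(\ref{cluster}) applies. The part on which $2^k\le\delta<2^{k+1}$ is covered by
$O(2^{\eps k})$ such intervals. Summing over $2^k\le\ell^{1/(1-\eps)}$ gives
$N_\lambda(J)=O(\ell^{\eps/(1-\eps)})$. Since $\eps$ is arbitrary, the theorem
follows. \qed

\section{Restriction bounds along curves}

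By a partition of unity we may assume that $\gamma$ is a short embedded arc. Let
$(s,r)$ be Fermi coordinates along it, with dual variables $(\sigma,\rho)$. Let
$\Psi(s,\omega)$ be the restriction of $q$ to $S^*_\gamma M$, with $\omega$
measured from $\dot\gamma$. We discuss only the lift $\omega=0$, since the other
is obtained by reversing $\gamma$.

Let $X$ be the geodesic vector field and $k$ the signed geodesic curvature. The
lift has velocity $X+k\partial_\omega$, and $Xq=0$. Hence
\begin{equation}\label{psi}
\psi_+'(s)=\Psi_s(s,0)=k(s)\,\Psi_\omega(s,0).
\end{equation}

Below, $A$ denotes a semiclassical cutoff to a sufficiently small neighbourhood
of a point $z\in S^*_\gamma M$. By compactness, finitely many such cutoffs add up
to the identity microlocally near $S^*M$ over $\supp\chi$. If $z$ is not on a
lift, then
\begin{equation}\label{nonglancing}
\|A\phi\|_\gamma\le C\|\phi\|\qquad(\phi\in V_\lambda).
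\end{equation}
This is standard \cite{Ta}. Indeed $\rho\neq0$ near $z$, so $P-1$ is an elliptic
multiple of an evolution operator in $r$, and (\ref{nonglancing}) is the energy
estimate for that operator.

\subsection{Proof of Theorem \ref{thm:transfer}}
Choose $\delta_0>0$ so that, on $\supp\chi$, $\psi_\pm'\ne0$ wherever
$\dist(\psi_\pm,\cS)\le\delta_0$. Write $\phi=\phi^{\rm far}+\phi^{\rm near}$,
where $\phi^{\rm near}$ collects the $\phi_E$ with $\dist(E,\cS)\le\delta_0$.
There are only $O(\lambda^\eps)$ terms in all, so errors $O(h^\infty)$ may be
summed freely.

\subsubsection{The far part}
We show that the restrictions of the $\phi_E$ have bounded overlap in
$T^*\gamma$. Put $u_E=\chi\cdot\phi_E|_\gamma$, and let
\[
Tu(s_0,\sigma_0)=(\pi h)^{-1/4}\int
e^{-(s-s_0)^2/2h-i\sigma_0s/h}\,u(s)\,ds ,
\]
so that $\|u\|_{L^2}^2=(2\pi h)^{-1}\|Tu\|_{L^2}^2$. Outside a fixed compact set,
the functions $Tu_E$ are $O(h^\infty)\|\phi_E\|$ in $L^2$. For $(s_0,\sigma_0)$
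in that set, define
\[
\rho_0=\sqrt{(1-\sigma_0^2)_+},\qquad q_\pm=q(s_0,0,\sigma_0,\pm\rho_0),
\]
with $q$ extended homogeneously of degree zero. We claim that, uniformly,
\begin{equation}\label{overlap}
Tu_E(s_0,\sigma_0)=O(h^\infty)\|\phi_E\|\qquad\text{if}\quad
\min_\pm|E-q_\pm|\ge h^{1/10}.
\end{equation}

Up to such an error, $Tu_E(s_0,\sigma_0)$ is unchanged if $\phi_E$ is replaced by
$\operatorname{Op}_h(b)\phi_E$. Here $b$ is a cutoff in the class $S_{2/5}$ to
the set
\[
|s-s_0|+|r|+|\sigma-\sigma_0|\lesssim h^{2/5},\qquad|\rho|\lesssim1 .
\]
At a point of this set where $|p-1|\le2h^{2/5}$, we have
$\rho^2=1-\sigma_0^2+O(h^{2/5})$. Thus $\rho=\pm\rho_0+O(h^{1/5})$, and so
$q=q_\pm+O(h^{1/5})$. We can therefore write $b=b_1+b_2$, with
$|p-1|\ge h^{2/5}$ on $\supp b_1$ and $|q-E|\ge h^{2/5}$ on $\supp b_2$. Since
$(P-1)\phi_E=(Q-E)\phi_E=0$, the elliptic parametrix construction in $S_{2/5}$
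shows that $\operatorname{Op}_h(b)\phi_E=O(h^\infty)\|\phi_E\|$ in every Sobolev
norm. This proves (\ref{overlap}).

By (\ref{cluster}), only boundedly many $E\in\Sigma_\lambda$ with
$\dist(E,\cS)>\delta_0$ lie within $h^{1/10}$ of $q_+$ or $q_-$. Apply
Cauchy--Schwarz at each $(s_0,\sigma_0)$ and integrate. This gives
\[
\|\phi^{\rm far}\|_\gamma^2\le C\sum_E\|\phi_E\|_\gamma^2+O(h^\infty)\|\phi\|^2 .
\]

\subsubsection{The near part}
We show that $\|A\phi^{\rm near}\|_\gamma\le C\|\phi\|$ for each cutoff $A$. If
$z$ is not on a lift, this is (\ref{nonglancing}). If
$\dist(q(z),\cS)>\delta_0$, then $A\phi^{\rm near}=O(h^\infty)\|\phi\|$ by
ellipticity.

In the remaining case, transversality and (\ref{psi}) give $\Psi_s(z)\ne0$ and
$\Psi_\omega(z)\ne0$. Only values of $E$ near $q(z)$ contribute, and by (F1),
\[
A\phi_E=c_E\,a(x,E;h)\,e^{iS(x,E)/h}+O(h^\infty)\|\phi_E\|,\qquad
|c_E|\le C\|\phi_E\| .
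\]
Along $\gamma$ we have $\partial_sS=\cos\omega(s,E)$, where
$\Psi(s,\omega(s,E))=E$. At $z$, where $\omega=0$,
\[
\partial_s^2\partial_ES=-\omega_s\,\omega_E=\Psi_s/\Psi_\omega^2\ne0 .
\]
Thus $|\partial_s^2(S(\gamma(s),E)-S(\gamma(s),E'))|\ge c|E-E'|$ on the support
of the amplitudes. By van der Corput's lemma, the inner product on $\gamma$ of
the WKB functions with parameters $E$ and $E'$ is
$O((1+\lambda|E-E'|)^{-1/2})$. By (\ref{count}) with $\eps=1/4$,
\[
\sup_E\sum_{E'\in\Sigma_\lambda}(1+\lambda|E-E'|)^{-1/2}\le C .
\]
Schur's test now gives the required bound, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:generic}}
Extend $\gamma$ slightly and take $\chi=1$ on the original arc. By Theorem
\ref{thm:transfer} and (\ref{nonglancing}), it suffices to bound
$\|A\phi\|_\gamma$ for a normalized joint eigenfunction $\phi$ and a point $z$ on
a lift.

By (\ref{psi}), $z$ is a critical point of $\Psi$ exactly when
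$\partial_\omega q(z)=0$. At such a point, $\Psi_{ss}=k\Psi_{s\omega}$ and
$\Psi_{s\omega}=X\partial_\omega q+k\Psi_{\omega\omega}$. Therefore
\begin{equation}\label{hessian}
\det\Psi''=-\Psi_{s\omega}\cdot X\partial_\omega q .
\end{equation}
The fields $X$, $\partial_\omega$ and $[X,\partial_\omega]$ form a frame, and
$Xq=0$. So $X\partial_\omega q=[X,\partial_\omega]q$ is non-zero at $z$ if
$dq(z)\ne0$. It follows that the critical point is non-degenerate when $\gamma$
is generic. The same formula with $k=0$ shows that, along a geodesic on a regular
torus, the zeros of $\partial_\omega q$ are automatically simple.

What remains is Toth's argument \cite[\S2]{T}, localized near $z$. Let $f\ge0$ be
a Schwartz function with $f(0)=1$ and with $\hat f$ supported near zero. By the
spectral theorem, $|A\phi(x)|^2\le K(x,x)$, where $K$ is the kernel of
\[
A\,f\bigl((P-1)/h\bigr)\,f\bigl((Q-E)/h\bigr)\,A^* .
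\]
The short-time parametrix for $e^{i(tP+\tau Q)/h}$ expresses $K(x,x)$ as $h^{-2}$
times an oscillatory integral in $(t,\tau,\xi)$. Its phase is
$t(p-1)+\tau q+O(t^2+\tau^2)-\tau E$, where the remainder does not depend on $E$.
Apply stationary phase in $(t,|\xi|_g)$. When $\tau=0$, the critical point is
$t=0$, $|\xi|_g=1$, with critical value zero. Hence
\[
\|A\phi\|^2_\gamma\le h^{-1}\iiint
e^{i\tau(\tilde\Psi(s,\omega,\tau)-E)/h}\,b(s,\omega,\tau;h)\,ds\,d\omega\,d\tau
+O(h^\infty).
\]
Here $\tilde\Psi$ is smooth and $\tilde\Psi(s,\omega,0)=\Psi(s,\omega)$. The
amplitude $b$ is bounded in $C^\infty$ and supported near $z$ and $\tau=0$.

If $d\Psi(z)\ne0$, the integral in $(s,\omega)$ is $O((1+|\tau|/h)^{-2})$. If $z$
is a non-degenerate critical point, it is $O((1+|\tau|/h)^{-1})$. Integration in
$\tau$ gives $O(1)$ and $O(|\log h|)$ respectively, uniformly in $E$. \qed

\section{The example of a Liouville torus}\label{sec:example}

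Let $U$ and $W$ be positive, real-analytic Morse functions on $\R/\Z$, and give
$\R^2/\Z^2$ the metric $(U(x)+W(y))(dx^2+dy^2)$. The operator
\[
P_2=(U+W)^{-1}\bigl(-W\partial_x^2+U\partial_y^2\bigr)
\]
commutes with $\Delta$. Take $Q=P_2(-\Delta)^{-1}$. On $S^*M$,
\[
q=\xi^2-U(x)=W(y)-\eta^2 .
\]
The critical circles are $\{\xi=0,\ U'(x)=0\}$ and $\{\eta=0,\ W'(y)=0\}$. Those
at local minima of $U$ or $W$ are saddles. They are hyperbolic, because the
geodesic flow is a time change of the flow of $\xi^2-U+\eta^2-W$. Thus
(H1)--(H3) hold.

If $\omega$ is measured from the $x$-axis, then $q=(U+W)\cos^2\omega-U$. So
Theorem \ref{thm:generic} gives a uniform bound, for all eigenfunctions, on every
transversal arc which is nowhere parallel to a coordinate axis. Also, $q$ is a
Morse function on every fibre. The bound $\|\phi_E\|_\infty=O(\lambda^{1/4})$ of
\cite{GT} for normalized joint eigenfunctions therefore applies, and Theorem
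\ref{thm:sparse} gives $\|\phi\|_\infty=O(\lambda^{1/4+\eps})$ for all normalized
eigenfunctions.

For $-\min U<E<\min W$, the tori $\{q=E\}$ are graphs and have no caustics. This
is the part of phase space which resembles a flat torus. On the square torus,
uniform $L^p$ bounds are classical for $p\le4$, and were extended to $p<6$ by Xie
and Zhang \cite{XZ}. In the present setting they hold for every finite $p$.

\begin{theorem}
Let $K$ be a compact subinterval of $(-\min U,\min W)$ and let $p<\infty$. Then
$\|\mathbf 1_K(Q)\phi\|_{L^p}\le C_{K,p}\|\phi\|$ for all $\lambda\ge1$ and
$\phi\in V_\lambda$.
\end{theorem}

\begin{proof}
A joint eigenfunction satisfies $-\partial_x^2\phi_E=\lambda^2(U+E)\phi_E$ and
$-\partial_y^2\phi_E=\lambda^2(W-E)\phi_E$. For $E\in K$, the WKB approximation
writes it on $[0,1]^2$, with uniform error $O(\lambda^{-1})\|\phi_E\|$, as a sum
of four terms
\[
c_E\,(U+E)^{-1/4}(W-E)^{-1/4}
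\exp i\lambda\Bigl(\pm\int_0^x\!\sqrt{U+E}\ \pm\int_0^y\!\sqrt{W-E}\Bigr),
\]
with $|c_E|\le C\|\phi_E\|$. By Theorem \ref{thm:sparse} the sum of the errors is
negligible. Fix the signs, and let $u$ be the sum of the corresponding terms over
$E\in\Sigma_\lambda\cap K$.

Expand $\int|u|^{2n}$ as a sum over tuples
$(E_1,\dots,E_n;E_1',\dots,E_n')$. The $x$-derivative of the phase of a term is
$\pm\lambda w$, where
\[
w(x)=\sum_i\sqrt{U(x)+E_i}-\sum_i\sqrt{U(x)+E_i'} .
\]
Let $D=\min_\pi\max_i|E_i-E'_{\pi(i)}|$, the minimum being over permutations.
Suppose that $w$ vanishes to infinite order at some point. Since $U$ is analytic
and non-constant, $\sum\sqrt{z+E_i}=\sum\sqrt{z+E_i'}$ for all large $z$.
Expanding at infinity shows that the two $n$-tuples have the same power sums, so
that $D=0$.

A decreasing sequence of analytic sets stabilizes on a compact set. Together with
{\L}ojasiewicz's inequality, this gives $N$ and $c>0$ such that
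\[
\sum_{j\le N}|w^{(j)}(x)|\ge m:=cD^N
\]
for all $x$ and all tuples in $K^{2n}$. When $D>0$, divide $[0,1]$ into
$O(m^{-1})$ intervals of length at most $m$, on each of which a single $w^{(j)}$
is at least a constant times $m$ in modulus. If $\lambda m\geq1$, van der
Corput's lemma bounds the $x$-integral by $O(m^{-1}(\lambda m)^{-1/(N+1)})$. For
a small $\kappa>0$, this is $O(\lambda^{-\kappa})$ whenever
$D\ge\lambda^{-\kappa}$. Since there are $O(\lambda^\eps)$ values of $E$, these
tuples contribute $o(1)\|\phi\|^{2n}$.

Finally, $K$ is disjoint from $\cS$. By (\ref{cluster}), each $(E_i)$ is paired
with boundedly many $(E_i')$ for which $D<\lambda^{-\kappa}$, and conversely.
These tuples contribute $O\bigl((\sum|c_E|^2)^n\bigr)=O(\|\phi\|^{2n})$.
\end{proof}

\end{document}
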